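\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,enumerate}

\DeclareMathOperator{\Mat}{M}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\ini}{in}
\def\K{\mathbb{K}}
\def\F{\mathbb{F}}
\def\calH{\mathcal{H}}
\def\calJ{\mathcal{J}}
\def\calP{\mathcal{P}}
\def\calX{\mathcal{X}}
\def\calY{\mathcal{Y}}
\def\frc{\mathfrak{c}}
\def\frh{\mathfrak{h}}
\def\frl{\mathfrak{l}}
\def\frm{\mathfrak{m}}
\def\frq{\mathfrak{q}}
\def\frr{\mathfrak{r}}
\def\fru{\mathfrak{u}}
\def\frz{\mathfrak{z}}
\def\eps{\varepsilon}

\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lemme}[theo]{Lemma}
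\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}

\title{Spaces of matrices with a prescribed Jordan structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\K$ be an algebraically closed field of characteristic not $2$, and $V$ be a
linear subspace of $\Mat_n(\K)$. Suppose that a generic matrix of $V$ has $k$ distinct
eigenvalues, $s$ of which are simple, and that its similarity class has dimension
$2\delta$. We prove that $\dim V\leq \delta+k+\binom{s}{2}$, and that this bound is
attained for every Jordan structure. \\
When the characteristic is $0$ or greater than $n$, and in many further cases, we find
all the spaces for which equality holds. They are block-triangular Jordan algebras,
assembled from four kinds of diagonal pieces. This determines the greatest dimension, and
the spaces that reach it, for every closed condition on the Jordan structure of a matrix.
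Nilpotent spaces and spaces with at most $k$ eigenvalues are covered as special cases.
\end{abstract}

\section{Introduction}\label{intro}

Throughout, $\K$ is an algebraically closed field of characteristic $p\neq 2$, possibly
$p=0$. We write $\Mat_n(\K)$ for the algebra of $n$ by $n$ matrices, $E_{ab}$ for its
elementary matrices, and $B_{ab}$ for the entries of a matrix $B$. We set
$A\circ B:=AB+BA$, $[A,B]:=AB-BA$ and $\ad A:=[A,-]$. The orthogonal complement of a
subspace $U$ for the form $(A,B)\mapsto\tr(AB)$ is denoted by $U^\bot$. Two subspaces are
\textbf{similar} if they are conjugate under $\GL_n(\K)$. A subspace that is closed under
$\circ$ is a \textbf{Jordan algebra}. Topological terms refer to the Zariski topology.

A subdivision $n=n_1+\cdots+n_r$ cuts matrices into blocks. The space of all strictly block
upper-triangular matrices for such a subdivision will be called a \textbf{nilradical}.

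\paragraph{}
How large can a linear space of matrices be if the eigenvalues of its members are forced to
coincide, and what do the largest spaces look like? Gerstenhaber \cite{G1} proved that a space
of nilpotent matrices has dimension at most $\binom n2$, with equality only for the conjugates
of the strictly upper-triangular matrices. In \cite{G3,G4} he refined this result by taking
the Jordan form of a generic member into account.

Omladi\v c and \v Semrl \cite{OSe} raised the problem for spaces of matrices with at most $k$
eigenvalues, and Loewy and Radwan \cite{LR} conjectured the bound $\binom n2+\binom k2+1$ for
$k<n$. De Seguins Pazzis settled the case $k=1$ over all fields \cite{dSP1}, and the case $k=2$
in characteristic not $2$ \cite{dSP2}; see \cite{dSP3} for characteristic $2$. Omladi\v c and
\v Sivic \cite{OSi} proved the conjecture over algebraically closed fields of characteristic
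$0$, and classified the optimal spaces for $k\geq 3$. Jordan algebras with few eigenvalues were
studied in \cite{GKOR}. The theorems of Flanders \cite{Fl} and Atkinson \cite{At} deal in the
same spirit with the geometric and the algebraic multiplicity of the eigenvalue $0$.

\paragraph{}
Each of these results concerns one particular restriction on the Jordan form. Here we treat all
Jordan structures at once, both for the dimension and for the optimal spaces.

\begin{Def}
The \textbf{type} of $A\in\Mat_n(\K)$ is the unordered list $\sigma=(\nu^1,\dots,\nu^k)$, in
which $k$ is the number of distinct eigenvalues of $A$ and $\nu^i$ is the partition formed by
the sizes of the Jordan blocks of the $i$-th eigenvalue. We denote by $\mu_i:=|\nu^i|$ the
multiplicities, by $s$ the number of indices $i$ with $\mu_i=1$, and we set
$$\delta:=\tfrac12\rk(\ad A),\qquad \beta(\sigma):=\delta+k+\binom s2.$$
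\end{Def}

Classically, $2\delta$ is the dimension of the similarity class of $A$, and
$2\delta=n^2-\sum_j c_j^2$, where the $c_j$ are the column lengths of the Young diagrams of
$\nu^1,\dots,\nu^k$.

There are finitely many types, and each defines a constructible set. Hence the matrices in some
dense open subset of a linear subspace $V$ share the same type, which we call the
\textbf{type of $V$}. Its invariants $k$ and $\delta=\delta(V)$ are the greatest values taken on
$V$. Every matrix of $V$ has a characteristic polynomial of the form
$\prod_{i=1}^k(t-\xi_i)^{\mu_i}$, because such polynomials form a closed set.

\begin{Def}\label{defstandard}
Take a subdivision of $n$, and split the set of diagonal blocks into groups, not necessarily
consecutive. To each group, attach a space of one of the following kinds:
\begin{enumerate}[(a)]
\item \textbf{full}: the group is a single block, which is arbitrary;
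\item \textbf{scalar}: the group has total size at least $2$, and its blocks are scalar
matrices, all with the same scalar;
\item \textbf{symplectic}: the group is a single block of size $2m\geq 4$, which ranges over
the matrices that are self-adjoint for a given symplectic form;
\item \textbf{twin}: the group has two blocks of size $m\geq 2$, which range over all the pairs
$(X,X)$, or over all the pairs $(X,X^T)$.
\end{enumerate}
At most one group may be full. The direct sum of these spaces and of the nilradical of the
subdivision is called a \textbf{standard space}.
\end{Def}

Every standard space is a Jordan algebra.

\begin{Def}
A type is \textbf{tame} if $p$ divides none of the $\mu_i$, or if every $\nu^i$ has a single
part and $(p,\mu_i)\neq(3,3)$ for all $i$. In particular, all types are tame when $p=0$ or $p>n$.
\end{Def}

We can now state our results.

\begin{theo}\label{boundtheo}
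Every linear subspace $V$ of $\Mat_n(\K)$ of type $\sigma$ satisfies
$\dim V\leq\beta(\sigma)$. For every type, equality holds for some $V$.
\end{theo}

\begin{theo}\label{equaltheo}
Let $V$ be a linear subspace of $\Mat_n(\K)$ whose type $\sigma$ is tame. Then
$\dim V=\beta(\sigma)$ if and only if $V$ is similar to a standard space.
\end{theo}

Some restriction on the characteristic is unavoidable. By \cite{dSP1}, Theorem \ref{boundtheo}
fails for the trace zero matrices of size $2$ in characteristic $2$, and there are non-standard
optimal spaces of type $((3))$ in characteristic $3$. We do not classify the optimal spaces of
the types that are not tame.

\begin{cor}\label{generalcor}
Let $\calP$ be a non-empty closed subset of $\Mat_n(\K)$, membership in which depends only on
the type. The greatest dimension of a linear subspace included in $\calP$ is the maximum of
$\beta(\sigma)$ over the types that occur in $\calP$. If $p=0$ or $p>n$, the subspaces of that
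dimension are, up to similarity, the standard spaces whose type achieves this maximum.
In particular, they are Jordan algebras.
\end{cor}

For instance, if $\calP$ is the set of matrices with at most $k<n$ eigenvalues, then
$\delta\leq\binom n2$ and $s\leq k-1$, and one recovers the theorem of Omladi\v c and \v Sivic.
For $k=2$ and $n=4$, the twin spaces account for the non-triangularizable solutions of
\cite{dSP2}. Here are two further cases.

\begin{cor}\label{multcor}
Let $n=\mu_1+\cdots+\mu_k$, with exactly $s$ parts equal to $1$. Assume that every matrix of $V$
has a characteristic polynomial of the form $\prod_i(t-\xi_i)^{\mu_i}$. Then
$\dim V\leq\binom n2+k+\binom s2$. Unless $p=3$ and some $\mu_i$ equals $3$, equality holds
exactly when $V$ is similar to a standard space of type $((\mu_1),\dots,(\mu_k))$.
\end{cor}

\begin{cor}\label{mincor}
Let $1\leq d\leq n$. The greatest dimension of a linear subspace of $\Mat_n(\K)$ in which all
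minimal polynomials have degree at most $d$ is the maximum of
$$\frac12\Bigl(n^2-\sum_{j=1}^d c_j^2\Bigr)+d+\binom{\#\{j:\ c_j=1\}}{2}$$
over the partitions $n=c_1+\cdots+c_d$ into $d$ positive parts.
\end{cor}

These statements also apply over an infinite field $\F$ of characteristic not $2$, since a
subspace of $\Mat_n(\F)$ is dense in its scalar extension to $\overline{\F}$. An optimal space
of tame type is then a Jordan algebra that becomes similar to a standard space over
$\overline{\F}$.

\begin{proof}[Proof that standard spaces reach the bound, and that all types occur]
Let $V$ be standard, with nilradical $\frr$. A generic block-diagonal matrix $D$ of $V$ is
diagonalizable, and distinct groups carry distinct eigenvalues. In a symplectic block the
eigenspaces are radicals of alternating forms, so there are $m$ of them, each of dimension $2$.

Let $\lambda$ be an eigenvalue of $D$, with positive multiplicities $c_1,c_2,\dots$ in the
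blocks where it occurs. For $R\in\frr$, the matrix $D+R-\lambda I_n$ acts on the corresponding
generalized eigenspace as an element of the nilradical of the subdivision $(c_1,c_2,\dots)$.
Every element of that nilradical arises, already with $RD=DR$. Classically, a generic one has
the Jordan partition whose columns are $c_1,c_2,\dots$

Therefore a full group of size $s$ gives $s$ simple eigenvalues. A scalar group gives one
eigenvalue, whose columns are the sizes of its blocks. A symplectic group gives $m$ eigenvalues
with partition $(1,1)$, and a twin group gives $m$ eigenvalues with partition $(2)$. The first
two kinds already produce every type.

Finally, as $n^2=2\dim\frr+\sum_j n_j^2$, the number $\beta(\sigma)-\dim\frr$ is a sum over the
groups. The four kinds contribute respectively
$$\tbinom s2+s+\tbinom s2=s^2,\qquad 1,\qquad (2m^2-2m)+m,\qquad (m^2-m)+m,$$
and these are the dimensions of the attached spaces. Thus $\dim V=\beta(\sigma)$.
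\end{proof}

\begin{proof}[Proof of the corollaries, assuming the theorems]
A subspace lies in $\calP$ if and only if its type occurs in $\calP$, which gives Corollary
\ref{generalcor}.

In Corollary \ref{multcor}, the type of $V$ has at most $k$ eigenvalues, at most $s$ of them
simple, and $\delta(V)\leq\binom n2$. Equality in the resulting bound forces $k$ eigenvalues,
with one Jordan block each.

For Corollary \ref{mincor}, note that the degree of the minimal polynomial is the total number
of columns of the type. For given columns, $\beta$ is greatest when each column belongs to a
separate eigenvalue. Splitting a column in two then increases $\beta$.
\end{proof}

\paragraph{Structure of the article.}
Section \ref{solesection} deals with a single eigenvalue. It contains a short proof of
Gerstenhaber's refined theorem, based on the Kirillov--Kostant--Souriau symplectic form, and it
uses the main theorem of \cite{dSP1} when $p$ divides the size. Theorem \ref{boundtheo} is proved
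in Section \ref{boundsection} and Theorem \ref{equaltheo} in Section \ref{equalsection}.

The idea of degenerating a space to a simpler one comes from Draisma, Kraft and Kuttler
\cite{DKK} and from \cite{OSi}. We combine it with the classical second-order perturbation
formula for eigenvalues \cite{Kato}. The key step is to show that an optimal space itself, and
not just its degeneration, contains a diagonalizable matrix with $k$ eigenvalues. Around this
matrix, the second-order terms give a family of quadratic forms with a common maximal totally
isotropic subspace, and this forces the Jordan algebra structure.

\section{Spaces with a sole eigenvalue}\label{solesection}

We shall use matrices whose entries are formal power series. Such a matrix is said to belong to
a constructible set if it has the defining property over an algebraic closure of the field of
fractions. By the Nullstellensatz, inclusions between constructible sets hold for these matrices
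too, and a constructible set that contains one of them is non-empty. If
$\eps^rC+O(\eps^{r+1})$ belongs to a closed cone, then so does $C$.

\subsection{Initial spaces}\label{initialsection}

Give $E_{ab}$ the weight $2^b-2^a$. Diagonal matrices have weight $0$, and the other elementary
matrices have pairwise distinct non-zero weights. The \emph{initial part} of a non-zero matrix
is its non-zero component of least weight. For a subspace $V$, we denote by $\ini(V)$ the span
of the initial parts of its non-zero elements. This space is spanned by diagonal matrices and
elementary matrices.

By Gaussian elimination, $V$ has a basis $(B_j)$ whose initial parts form a basis of $\ini(V)$.
In particular $\dim\ini(V)=\dim V$. Let $w_j$ be the weight of the initial part of $B_j$, and
set $\Delta:=\Diag(\eps^{-2},\eps^{-4},\dots,\eps^{-2^n})$. Sending the initial part of $B_j$ to
$\eps^{-w_j}\Delta B_j\Delta^{-1}$ defines a linear map
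\begin{equation}\label{lift}
\ini(V)\longrightarrow\Mat_n(\K[\eps])\cap\Delta\bigl(V\otimes\K(\eps)\bigr)\Delta^{-1},
\qquad B\longmapsto B^\eps=B+O(\eps).
\end{equation}
Consequently, every closed similarity-invariant set that includes $V$ includes $\ini(V)$.

\subsection{Nilpotent spaces}

The following statement goes back to Gerstenhaber \cite{G3,G4}.

\begin{prop}\label{nilprop}
Let $U$ be a linear subspace of nilpotent matrices of $\Mat_m(\K)$. Then
$\dim U\leq\delta(U)$. If equality holds, $U$ is similar to a nilradical.
\end{prop}

\begin{proof}
Let $\Omega$ be the dense open subset of $U$ on which all the powers have maximal rank. The
elements of $\Omega$ are pairwise similar. Fix $A_0\in\Omega$, and let $P\subset\GL_m(\K)$ be
the stabilizer of the flag formed by the kernels of the powers of $A_0$.

Taking the flag of kernels defines a morphism $\Omega\to\GL_m(\K)/P$. Since the target is
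projective, it extends to an open set $\Omega'\subset U$ whose complement has codimension at
least $2$. Locally on $\Omega'$, it lifts to a morphism $A\mapsto g(A)\in\GL_m(\K)$. The matrix
$g(A)^{-1}Ag(A)$ maps each term of the flag of $A_0$ into the previous one, so it is
orthogonal to the Lie algebra of $P$. It follows that the $1$-form
$$\theta:=\tr(A\,dg\,g^{-1})$$
does not change when $g$ is replaced with $gh$, where $h$ has values in $P$. Hence $\theta$ is
a regular form on $\Omega'$, and therefore on $U$.

The flag of $tA$ is that of $A$ for all $t\neq0$. Thus the polynomial coefficients of $\theta$
are homogeneous of degree $0$. They are constant, and hence $d\theta=0$.

The linear system $Ag=gA_0$, with unknown $g$, has constant rank for $A\in\Omega$. Near $A_0$,
we can therefore choose a lift such that $Ag(A)=g(A)A_0$ and $g(A_0)=I_m$. For $B\in U$, let
$X_B$ be the derivative of $g$ at $A_0$ along $B$. Then $B=[X_B,A_0]$, and at $A_0$ we find
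$$0=d\theta(B,B')=\tr(BX_{B'})-\tr(B'X_B)+\tr\bigl(A_0[X_B,X_{B'}]\bigr)
=-\tr\bigl(A_0[X_B,X_{B'}]\bigr).$$
The image of $\ad A_0$ has dimension $2\delta(U)$, and it carries the non-degenerate alternating
form
$$\omega\bigl([X,A_0],[Y,A_0]\bigr):=\tr\bigl(A_0[X,Y]\bigr)=-\tr\bigl([X,A_0]\,Y\bigr).$$
We have just seen that $U$ is a totally isotropic subspace of it. Thus $\dim U\leq\delta(U)$.

Assume that equality holds, so that $U$ is its own $\omega$-orthogonal. For $Y\in U^\bot$, the
last expression for $\omega$ shows that $[Y,A_0]$ is $\omega$-orthogonal to $U$, and hence lies
in $U$. Varying $A_0$ yields $[U^\bot,U]\subset U$. It follows that $U^\bot$ is a Lie algebra,
because $\tr([Y,Y']A)=\tr(Y[Y',A])$.

Moreover $U\subset U^\bot$, since $\tr(A^2)$ vanishes on $U$. So $U$ is a Lie algebra of
nilpotent matrices, and by Engel's theorem we may assume that it consists of strictly
upper-triangular matrices. Then $U^\bot$ contains all the upper-triangular matrices. In
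particular $U$ is stable under brackets with diagonal matrices, so it is spanned by elementary
matrices. The relation ``$E_{ab}\in U^\bot$'' holds whenever $a\leq b$, and it is transitive
since $U^\bot$ is a Lie algebra. This means that $U^\bot$ is a full block upper-triangular
algebra, i.e., that $U$ is a nilradical.
\end{proof}

\begin{Rem}
The inequality was extended to complex semisimple Lie algebras by Panyushev and Yakimova
\cite{PY}, who also described the equality cases that are stable under a Borel subgroup.
\end{Rem}

\subsection{From nilpotent spaces to a sole eigenvalue}

We need the following case of \cite[Theorem 5]{dSP1}: \emph{if $m\geq5$, a subspace of
$\Mat_m(\K)$ of dimension $1+\binom m2$ in which every matrix has a sole eigenvalue is similar to
the space of upper-triangular matrices with equal diagonal entries.}

\begin{prop}\label{soleprop}
Let $U$ be a linear subspace of $\Mat_m(\K)$ in which every matrix has a sole eigenvalue. Then
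$\dim U\leq1+\delta(U)$. Suppose that equality holds, and that either $p\nmid m$, or
$\delta(U)=\binom m2$ and $m\neq3$. Then $U$ is similar to $\K I_m\oplus\fru$ for some
nilradical $\fru$.
\end{prop}

\begin{proof}
For the inequality we may replace $U$ with $\ini(U)$, which does not increase $\delta$. The
diagonal matrices of $U$ are scalar. Consider the directed graph with an arc $(a,b)$ for each
$E_{ab}\in U$ with $a\neq b$. If it has no directed cycle, those elementary matrices span a
nilpotent space, and Proposition \ref{nilprop} applies.

A cycle of length $\ell\geq2$ yields a matrix of $U$ with characteristic polynomial
$t^{m-\ell}(t^\ell-1)$. This forces $\ell=m$, and $m$ must be a power of $p$, so $m\geq3$. The
graph is then reduced to this cycle, as any other arc would create a shorter one. The matrix of
the cycle is a companion matrix, whence $\delta(U)=\binom m2\geq m\geq\dim U-1$.

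Now assume equality. If $p\nmid m$, the matrices $A-\frac{\tr A}{m}I_m$, for $A\in U$, form a
nilpotent space $U'$ with $\delta(U')=\delta(U)$ and $U\subset\K I_m\oplus U'$. We conclude by
Proposition \ref{nilprop}. Otherwise $m\geq5$, and the quoted theorem applies.
\end{proof}

\section{An upper bound for the dimension}\label{boundsection}

From now on we fix a type $\sigma$, with invariants $k,\mu_1,\dots,\mu_k,s,\delta$. We denote
by $\calX$ the set of all $A\in\Mat_n(\K)$ such that $\rk(\ad A)\leq2\delta$ and whose
characteristic polynomial has the form $\prod_i(t-\xi_i)^{\mu_i}$. It is closed, invariant under
similarity, and it includes every subspace of type $\sigma$.

Cut $\{1,\dots,n\}$ into consecutive intervals $J_1,\dots,J_k$ of sizes $\mu_1,\dots,\mu_k$.
Let $P_i$ be the diagonal projector attached to $J_i$, and $F_i$ be its range. We write $B^{ij}$
for the block $P_iBP_j$ of a matrix $B$, and we use the following notation:
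\begin{itemize}
\item $\frl$ is the space of block-diagonal matrices, and $\frz$ is the span of $P_1,\dots,P_k$;
\item $\frm$ is the space of matrices with zero diagonal blocks, and $\pi$ is the projection onto
$\frl$ along $\frm$;
\item $\delta_0:=\delta-\frac12\dim\frm$;
\item $\calY$ is the set of all $B\in\frl$ such that each diagonal block of $B$ has a sole
eigenvalue and the restriction of $\ad B$ to $\frl$ has rank at most $2\delta_0$.
\end{itemize}
The set $\calY$ is a closed cone, and it is stable under translation by $\frz$. A pair $\{i,j\}$
of distinct indices is called \textbf{simple} if $\mu_i=\mu_j=1$. Finally, $S$ stands for a
matrix $\sum_i\lambda_iP_i$ with pairwise distinct $\lambda_i$.

\subsection{Perturbing a diagonal matrix}

\begin{lemme}\label{perturblemma}
There is a formal power series $\Phi:\Mat_n(\K)\to\frl$ such that $S+B$ is similar to
$S+\Phi(B)$ whenever the entries of $B$ are power series without constant term. One has
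$\Phi(B)=B$ on $\frl$, and
$$\Phi(B)=\pi(B)+Q(B)+(\text{terms of degree}\geq3),\qquad
Q(B):=\sum_{i\neq j}\frac{B^{ij}B^{ji}}{\lambda_i-\lambda_j}\cdot$$
If $S+B\in\calX$, then $\Phi(B)\in\calY$.
\end{lemme}

\begin{proof}
The map $(X,Y)\mapsto(I_n+X)(S+Y)(I_n+X)^{-1}-S$, defined near the origin of $\frm\times\frl$,
has the bijective differential $(X,Y)\mapsto[X,S]+Y$. Let $B\mapsto(X,\Phi(B))$ be its formal
inverse. Then $(S+B)(I_n+X)=(I_n+X)(S+\Phi(B))$. Applying $\pi$ gives
$\Phi(B)=\pi(B)+\pi(BX)$, and to the first order $X^{ji}=B^{ji}/(\lambda_i-\lambda_j)$. This
proves the expansion.

The characteristic polynomials of the $k$ diagonal blocks of $S+\Phi(B)$ are pairwise coprime,
because their resultants have non-zero constant terms. Hence $\ad(S+\Phi(B))$ is invertible on
$\frm$. If $S+B\in\calX$, there are at most $k$ eigenvalues in all, so each block has only one.
The rank condition follows as well.
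\end{proof}

\begin{lemme}\label{Ylemma}
Every linear subspace $U\subset\calY$ has dimension at most $k+\delta_0$. Suppose that equality
holds and that $\sigma$ is tame. Then $U=\frz\oplus\fru$, where $\fru=\bigoplus_i\fru_i$ and each
$\fru_i$ is similar to a nilradical of the $i$-th block. Moreover,
\begin{equation}\label{maximality}
\text{if $C\in\frl$ and $C+\fru\subset\calY$, then $C\in\frz\oplus\fru$.}
\end{equation}
\end{lemme}

\begin{proof}
Let $U_i$ be the projection of $U$ onto the $i$-th block. A generic element of $U$ has generic
components, so $\sum_i\delta(U_i)\leq\delta_0$. Apply Proposition \ref{soleprop} to each $U_i$.
In the equality case, $U=\bigoplus_iU_i$ and $\sum_i\delta(U_i)=\delta_0$. If every $\nu^i$ has a
single part, the latter identity means that $\delta(U_i)=\binom{\mu_i}{2}$ for all $i$. So
tameness provides the assumption of that proposition.

Finally, if $C+\fru\subset\calY$, then $\K C+\frz+\fru\subset\calY$ because $\calY$ is a closed
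cone that is stable under translation by $\frz$. The bound on the dimension yields
\eqref{maximality}.
\end{proof}

\begin{lemme}\label{oppositelemma}
Let $U$ be a linear subspace with $S\in U\subset\calX$. Let $a\in J_i$ and $b\in J_j$, where
$i\neq j$ and the pair $\{i,j\}$ is not simple. If $E_{ab}\in U$, then $C_{ba}=0$ for all $C\in U$.
\end{lemme}

\begin{proof}
Assume that $C_{ba}=1$ for some $C\in U$. Let $D$ be the diagonal matrix with entries $\eps$ at
$a$, $\eps^{-1}$ at $b$, and $1$ elsewhere. For $x\in\K$,
$$D\bigl(S+x\eps^{-2}E_{ab}+\eps^2C\bigr)D^{-1}=S+xE_{ab}+E_{ba}+O(\eps),$$
so $S+xE_{ab}+E_{ba}\in\calX$. This matrix retains at least $k-1$ eigenvalues of $S$. It also has
the two roots of $(t-\lambda_i)(t-\lambda_j)-x$ as eigenvalues. For generic $x$ this gives more
than $k$ eigenvalues, which is absurd.
\end{proof}

\subsection{Proof of Theorem \ref{boundtheo}}\label{boundproof}

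\begin{prop}\label{twobounds}
Let $U$ be a linear subspace with $S\in U\subset\calX$. Then $\pi(U)\subset\calY$, and
$$\dim\pi(U)\leq k+\delta_0,\qquad \dim(U\cap\frm)\leq\tfrac12\dim\frm+\tbinom s2.$$
In particular $\dim U\leq\beta(\sigma)$.
\end{prop}

\begin{proof}
For $B\in U$, the series $\Phi(\eps B)=\eps\pi(B)+O(\eps^2)$ belongs to $\calY$. Hence
$\pi(U)\subset\calY$, and Lemma \ref{Ylemma} gives the first bound.

The space $\ini(U)$ contains $S$ and lies in $\calX$. It includes $\ini(U\cap\frm)$, which is
spanned by elementary matrices of $\frm$. By Lemma \ref{oppositelemma}, both $E_{ab}$ and $E_{ba}$
can occur among them only if $a$ and $b$ come from a simple pair. This gives the second bound.
\end{proof}

Let $V$ have type $\sigma$. After a change of basis, $V$ contains an upper-triangular matrix whose
diagonal part is some $S$ as above. Then $S\in\ini(V)\subset\calX$, and hence
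$\dim V=\dim\ini(V)\leq\beta(\sigma)$. Sharpness was established in Section \ref{intro}, so
Theorem \ref{boundtheo} is proved.

\section{On spaces with maximal dimension}\label{equalsection}

In this section $\sigma$ is tame, and $V$ is a subspace of type $\sigma$ and dimension
$\beta(\sigma)$. We have to show that $V$ is similar to a standard space. Denote by $\Sigma$ the
constructible set of all diagonalizable matrices of $V$ with $k$ distinct eigenvalues. Their
multiplicities are necessarily $\mu_1,\dots,\mu_k$.

\subsection{Finding a diagonalizable matrix}

\begin{lemme}\label{persistlemma}
Let $\frz\oplus\fru\subset\calY$ be a subspace of dimension $k+\delta_0$. Let $G(x,\eps)$ be a
formal power series in $\eps$ and in the coordinates of $x\in\fru$, with coefficients in $\frl$.
Assume that $G$ belongs to $\calY$ and that $G(x,0)=x$. Then there exists
$x(\eps)\in\eps\,\fru[[\eps]]$ such that $G(x(\eps),\eps)\in\frz[[\eps]]$.
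\end{lemme}

\begin{proof}
Write $\frl=\frz\oplus\fru\oplus\frc$. The formal implicit function theorem gives $x(\eps)$ for
which the $\fru$-component of $G(x(\eps),\eps)$ vanishes. Suppose that the $\frc$-component is
$\eps^rC+O(\eps^{r+1})$ with $C\neq0$; then $r\geq1$. For all $y\in\fru$,
$$G\bigl(x(\eps)+\eps^ry,\eps\bigr)\equiv\eps^r(C+y)+O(\eps^{r+1})\pmod{\frz[[\eps]]}.$$
Hence $C+\fru\subset\calY$, contradicting \eqref{maximality}.
\end{proof}

\begin{claim}
The set $\Sigma$ is non-empty.
\end{claim}

\begin{proof}
As in Section \ref{boundproof}, we may assume that $S\in\ini(V)$. Both bounds of Proposition
\ref{twobounds} are equalities for $\ini(V)$. Since this space is spanned by diagonal and
elementary matrices, it includes its image under $\pi$, which has the form $\frz\oplus\fru$ by
Lemma \ref{Ylemma}. Using the map \eqref{lift}, set
$$G(x,\eps):=\Phi\bigl((S+x)^\eps-S\bigr)\qquad(x\in\fru).$$
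By Lemma \ref{perturblemma}, this series satisfies the assumptions of Lemma \ref{persistlemma}.
We obtain a matrix of $V\otimes\K((\eps))$ that is similar to an element of
$S+\eps\,\frz[[\eps]]$. It is diagonalizable with $k$ distinct eigenvalues, so it is a point of
$\Sigma$ over $\K((\eps))$. Hence $\Sigma\neq\emptyset$.
\end{proof}

\subsection{Setting things up}\label{setup}

Take an \emph{arbitrary} element of $\Sigma$, and change the basis so that it becomes
$S=\sum_i\lambda_iP_i$. By Proposition \ref{twobounds} and Lemma \ref{Ylemma},
\begin{equation}\label{equalities}
\pi(V)=\frz\oplus\fru,\qquad \fru=\bigoplus_i\fru_i,\qquad
\dim(V\cap\frm)=\tfrac12\dim\frm+\tbinom s2.
\end{equation}
After a block-diagonal conjugation, each $\fru_i$ is a nilradical. We denote by $\frq_i$ its
orthogonal complement in the $i$-th block, which is the corresponding block upper-triangular
algebra.

Let $\frh$ be the space of all $H=\Diag(h_1,\dots,h_n)$ such that $\tr(HP_i)=0$ for all $i$. It is
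orthogonal to $\frz\oplus\fru$. For $i\neq j$, let $\frm_{ij}=\frm_{ji}$ be the space of matrices
supported in the blocks $(i,j)$ and $(j,i)$. For $H\in\frh$, set
$$q_H^{ij}(B):=\tr(HB^{ij}B^{ji})-\tr(HB^{ji}B^{ij})
=\sum_{a\in J_i,\ b\in J_j}(h_a-h_b)\,B_{ab}B_{ba}.$$
If $\{i,j\}$ is simple, this quadratic form is zero. Otherwise none of the linear forms $h_a-h_b$
vanishes identically on $\frh$, so $q_H^{ij}$ is non-degenerate on $\frm_{ij}$ for generic $H$.

\begin{claim}\label{centerclaim}
One has $\frz\subset V$, and $Q(B)\in\frz\oplus\fru$ for all $B\in V\cap\frm$.
\end{claim}

\begin{proof}
Set $W:=\{B\in V:\ \pi(B)\in\frz\}$. For $B\in W$ and $C\in V$,
$$\Phi(\eps B+\eps^2C)=\eps\pi(B)+\eps^2\bigl(Q(B)+\pi(C)\bigr)+O(\eps^3)$$
belongs to $\calY$. Subtracting the first term, we get $Q(B)+\fru\subset\calY$. Hence
$Q(B)\in\frz\oplus\fru$ by \eqref{maximality}.

The projection $W'$ of $W$ to $\frm$ is therefore totally isotropic for
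$$B\longmapsto\tr\bigl(HQ(B)\bigr)=\sum_{i<j}\frac{q_H^{ij}(B)}{\lambda_i-\lambda_j}\cdot$$
For generic $H$, the radical of this form on $\frm$ has dimension $s(s-1)$. Thus
$\dim W'\leq\frac12\dim\frm+\binom s2$. As $W'$ includes $V\cap\frm$, we deduce from
\eqref{equalities} that $W'=V\cap\frm$. Since $\pi(W)=\frz$, it follows that $\frz\subset V$.
\end{proof}

\begin{claim}\label{splitclaim}
Set $V_{ij}:=V\cap\frm_{ij}$. Then $V\cap\frm=\bigoplus_{i<j}V_{ij}$. If $\{i,j\}$ is simple then
$V_{ij}=\frm_{ij}$, and otherwise $\dim V_{ij}=\mu_i\mu_j$. For all $B\in V_{ij}$,
\begin{equation}\label{products}
B^{ij}B^{ji}\in\K P_i\oplus\fru_i\qquad\text{and}\qquad B^{ji}B^{ij}\in\K P_j\oplus\fru_j.
\end{equation}
\end{claim}

\begin{proof}
Since $\frz\subset V$, Claim \ref{centerclaim} applies to every family of distinct scalars
$\lambda_1,\dots,\lambda_k$. For fixed $i$, the functions $1/(\lambda_i-\lambda_j)$ are linearly
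independent. Hence \eqref{products} holds for all $B\in V\cap\frm$.

The projection of $V\cap\frm$ to $\frm_{ij}$ is then totally isotropic for every $q_H^{ij}$. Its
dimension is at most $\mu_i\mu_j$, or at most $2$ if the pair is simple. These bounds add up to
$\dim(V\cap\frm)$. So they are all attained, and $V\cap\frm$ is the direct sum of its projections.
\end{proof}

\subsection{Analyzing the spaces $V_{ij}$}

We write the elements of $\frm_{ij}$ as pairs $(X,Y)=(B^{ij},B^{ji})$. When $\mu_i=\mu_j=2$, we
regard $X=(x_{ab})$ and $Y=(y_{ab})$ as $2$ by $2$ matrices, and $\adj X$ denotes the adjugate
of $X$.

\begin{claim}\label{kindclaim}
Every non-simple pair $\{i,j\}$ is of one of the following kinds.
\begin{enumerate}[(i)]
\item \textbf{Triangular:} $V_{ij}$ is spanned by elementary matrices, namely exactly one of
$E_{ab},E_{ba}$ for each $(a,b)\in J_i\times J_j$. Moreover
$(\frq_i+\frq_j)\circ V_{ij}\subset V_{ij}$.
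\item \textbf{Twin:} $\mu_i=\mu_j=2$, both $\fru_i$ and $\fru_j$ are non-zero, and
$V_{ij}=U_d\oplus U_o$. Here $U_o$ is spanned by $(E_{12},0)$ and $(0,E_{12})$, and $U_d$ is a plane
of pairs of diagonal matrices. On $U_d$ one has $x_{11}y_{11}=x_{22}y_{22}$, and each of
$(x_{11},y_{11})$ and $(x_{22},y_{22})$ is a system of coordinates.
\item \textbf{Symplectic:} $\mu_i=\mu_j=2$ and
$V_{ij}=\{(X,\gamma\adj X):\ X\in\Mat_2(\K)\}$ for some $\gamma\neq0$.
\end{enumerate}
\end{claim}

\begin{proof}
We use the following remark. Suppose that a subspace is its own orthogonal for a non-degenerate
symmetric bilinear form $\psi$,and is totally isotropic for $\psi(T\cdot,\cdot)$, where $T$ is self-adjoint. Then it is stable
under $T$.

Let $\Pi_{ab}$ be the plane spanned by $E_{ab}$ and $E_{ba}$. By \eqref{products}, each of $XY$
and $YX$ has a sole eigenvalue. These two matrices have the same non-zero eigenvalues, with the
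same multiplicities. So they have a common eigenvalue $c(X,Y)$, and $c=0$ if $\mu_i\neq\mu_j$.

\emph{Assume first that $c=0$ on $V_{ij}$.} Then $XY\in\fru_i$ and $YX\in\fru_j$. Hence $V_{ij}$
is maximal totally isotropic for $\tr(XY)$. It is also totally isotropic for $\tr(ZXY)$ if
$Z\in\frq_i$, and for $\tr(ZYX)$ if $Z\in\frq_j$. In both cases the associated operator $T$ is
$B\mapsto Z\circ B$, so it leaves $V_{ij}$ invariant. Taking $Z=E_{aa}$ and $Z=E_{bb}$ shows that
$V_{ij}$ is the sum of its intersections with the planes $\Pi_{ab}$. Each intersection is an
isotropic line, i.e., $\K E_{ab}$ or $\K E_{ba}$. This is case (i).

\emph{Assume now that $c$ is not identically zero}, so that $\mu_i=\mu_j=\mu\geq2$. Apply the
remark to $q_H^{ij}$ and $q_{H'}^{ij}$, with $H$ generic and $H'$ arbitrary in $\frh$. The
operator $T$ acts on $\Pi_{ab}$ as the scalar $(h'_a-h'_b)/(h_a-h_b)$.

If $\mu\geq3$, the linear forms $h_a-h_b$ on $\frh$ are pairwise non-proportional. Again $V_{ij}$
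is then spanned by one of $E_{ab},E_{ba}$ for each $(a,b)$. All the diagonal entries of $XY$
vanish, and so $c=0$, a contradiction. Therefore $\mu=2$.

In that case the forms $h_a-h_b$ fall into two proportionality classes. We obtain
$V_{ij}=U_d\oplus U_o$, where $U_d$ consists of pairs of diagonal matrices and $U_o$ of pairs of
matrices with zero diagonal. Both are totally isotropic planes, which means that
$$x_{11}y_{11}=x_{22}y_{22}\ \text{ on }U_d,\qquad x_{12}y_{21}=x_{21}y_{12}\ \text{ on }U_o.$$
Besides, $XY$ and $YX$ are upper-triangular, so on $V_{ij}$ we have
\begin{equation}\label{lowerleft}
x_{21}y_{11}+x_{22}y_{21}=0\qquad\text{and}\qquad y_{21}x_{11}+y_{22}x_{21}=0.
\end{equation}

Suppose that $x_{21}=y_{21}=0$ on $U_o$. Then $U_o$ is as stated in (ii), and
$c=x_{11}y_{11}=x_{22}y_{22}$ is non-zero on $U_d$. If it were the square of a linear form, the
four coordinates would be proportional on the plane $U_d$, which is impossible. Hence both pairs
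are systems of coordinates. Finally $(XY)_{12}=x_{11}y_{12}+x_{12}y_{22}$ is not identically
zero, so $\fru_i\neq\{0\}$, and likewise $\fru_j\neq\{0\}$. This is case (ii).

Otherwise, some element of $U_o$ has $(x_{21},y_{21})=(u,v)\neq(0,0)$. By \eqref{lowerleft}, the
plane $U_d$ is defined by the equations $uy_{11}+vx_{22}=0$ and $uy_{22}+vx_{11}=0$. It thus
determines $(u,v)$ up to a scalar. Hence $vx_{21}=uy_{21}$ on $U_o$, and the quadratic equation of
$U_o$ then gives $vx_{12}=uy_{12}$. Altogether $uY+v\adj X=0$ on $V_{ij}$. As $c\neq0$ we have
$uv\neq0$, and this is case (iii).
\end{proof}

So far we only know that each element of $\fru$ is the diagonal part of some matrix of $V$. We now
show that $\fru\subset V$.

\begin{claim}\label{peirceclaim}
One has $V=\frz\oplus\fru\oplus\bigoplus_{i<j}V_{ij}$. If the pair $\{i,j\}$ is symplectic, then
$\fru_i=\fru_j=\{0\}$.
\end{claim}

\begin{proof}
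For the first statement, it suffices to prove that the $\frm_{ij}$-component of every $C\in V$
lies in $V_{ij}$. This is obvious for a simple pair. For a triangular pair it follows from Lemma
\ref{oppositelemma}.

Assume that $\mu_i=\mu_j=2$, and let $\overline V\subset\Mat_4(\K)$ be the space of the
compressions $\overline C$ of the matrices $C\in V$ to $F_i\oplus F_j$. We first check that
\begin{equation}\label{squares}
\text{every characteristic polynomial on $\overline V$ is a square.}
\end{equation}
Choose $S'\in\frz$ that vanishes on $F_i\oplus F_j$ and has distinct non-zero eigenvalues on the
other $F_l$. By the first part of Lemma \ref{perturblemma}, applied to $S'$, the matrix
$S'+\eps C$ is similar to a block-diagonal matrix with $k-1$ blocks that have disjoint spectra. One
of the blocks is $\eps\overline C+O(\eps^2)$. Hence $\overline C$ has at most two eigenvalues. As
$\overline V$ contains $\Diag(1,1,0,0)$, its generic multiplicities are $(2,2)$, and
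\eqref{squares} follows.

\vskip2mm
\emph{The twin case.} By Lemma \ref{oppositelemma} applied to $U_o$, every $C\in V$ satisfies
$x_{21}=y_{21}=0$. The two diagonal blocks of $\overline C$ are upper-triangular, with sole
eigenvalues $\xi$ and $\eta$, say. After a permutation of the basis, $\overline C$ is therefore
block-triangular with diagonal blocks
$$\begin{bmatrix}\xi&x_{11}\\y_{11}&\eta\end{bmatrix}\qquad\text{and}\qquad
\begin{bmatrix}\xi&x_{22}\\y_{22}&\eta\end{bmatrix}.$$
Their characteristic polynomials differ by a constant, and their product is a square. If they were
distinct, they would be coprime. Both would then be squares, with the same coefficient of $t$, and
hence they would be equal. Thus $x_{11}y_{11}=x_{22}y_{22}$ on the whole of $V$.

The projection of $V$ to the pairs of diagonal matrices is therefore totally isotropic for this
non-degenerate form in four variables. It includes the plane $U_d$, so it equals $U_d$. Hence the
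$\frm_{ij}$-component of $C$ lies in $U_d\oplus U_o$.

\vskip2mm
\emph{The symplectic case.} The space $\calH:=\K P_i\oplus\K P_j\oplus V_{ij}$ is included in $V$.
It is the space of all self-adjoint operators for a symplectic form $\omega$ on $F_i\oplus F_j$
for which $F_i\perp F_j$. We shall prove that $\overline V=\calH$, which gives both remaining
statements.

Write $\overline V=\calH\oplus\calH'$, where $\calH'$ consists of skew-adjoint operators. By
\eqref{squares}, the determinant is the square of a polynomial function on $\overline V$. Through
$\omega$, identify $\calH$ with the alternating bilinear forms, and $\calH'$ with a space of
symmetric ones. Let $\Gamma\in\calH'$, and take a basis in which this form has matrix
$\Diag(g_1,g_2,g_3,g_4)$. Then
$$\det\bigl(\Gamma+x(E_{12}-E_{21})+y(E_{34}-E_{43})\bigr)=(x^2+g_1g_2)(y^2+g_3g_4)$$
is a square in $\K[x,y]$, so $g_1g_2=0$. By symmetry $\rk\Gamma\leq1$. A space of symmetric
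matrices of rank at most $1$ has dimension at most $1$, whence $\dim\calH'\leq1$.

Suppose that $\calH'$ is spanned by the operator $\Gamma=\omega(e,-)\,e$, with $e\neq0$. Split
$F_i\oplus F_j$ into two orthogonal non-degenerate planes, neither of which contains $e$. The
associated projectors lie in $\calH$. Substituting them for $P_i$ and $P_j$ in $S$ gives another
element of $\Sigma$, to which \eqref{equalities} applies. For the new splitting, the
block-diagonal part of $\overline V$ is thus the direct sum of its two projections. Both diagonal
blocks of $\Gamma$ are non-zero and nilpotent, so this direct sum has dimension at least $4$.
However, the diagonal blocks of the elements of $\calH$ are scalar, so it has dimension at most
$3$. This contradiction shows that $\calH'=\{0\}$.
\end{proof}

\subsection{The Jordan algebra structure}

\begin{claim}\label{jordanclaim}
The space $V$ is a Jordan algebra.
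\end{claim}

\begin{proof}
Consider the linear subspace $\calJ:=\{A\in V:\ A\circ V\subset V\}$. By Claim \ref{peirceclaim},
it includes $\frz$, and in particular it contains $S$. Since $S$ was an arbitrary element of
$\Sigma$, we have $\Sigma\subset\calJ$.

Let $B\in V\cap\frm$. As $\fru\subset V$, we may apply Lemma \ref{persistlemma} to
$G(x,\eps):=\Phi(\eps B+x)$. This gives $x(\eps)\in\eps\,\fru[[\eps]]$ with
$\Phi(\eps B+x(\eps))\in\frz[[\eps]]$. Looking at the coefficient of $\eps$ shows that
$x(\eps)=O(\eps^2)$. The matrix $S+\eps B+x(\eps)$ belongs to $\Sigma$, hence to
$\calJ\otimes\K((\eps))$, and therefore $B\in\calJ$.

Thus $\frz\oplus(V\cap\frm)\subset\calJ$. Since moreover $\fru\circ\fru\subset\fru$, we conclude that
$V\circ V\subset V$.
\end{proof}

\subsection{Completing the reduction}

Let $\frr$ be the sum of $\fru$, of the spaces $V_{ij}$ of the triangular pairs, and of the spaces
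$U_o$ of the twin pairs. It is spanned by off-diagonal elementary matrices. The decomposition of
Claim \ref{peirceclaim} is orthogonal for the trace form, and Claim \ref{kindclaim} shows that
$$\frr\subset V\cap V^\bot\subset\frz\oplus\frr.$$
Moreover $V\cap V^\bot$ is stable under $B\circ-$ for all $B\in V$. This follows from Claim
\ref{jordanclaim} and from the identity $\tr((B\circ R)C)=\tr(R(B\circ C))$.

Write $a\prec b$ if $E_{ab}\in\frr$. We never have both $a\prec b$ and $b\prec a$. Write
$a\approx b$ if neither holds.

\begin{claim}\label{orderclaim}
After a permutation of the basis, $\frr$ is a nilradical.
\end{claim}

\begin{proof}
We start with an observation. Suppose that $b\prec c$, that $a\neq b$, and that $B_{ab}\neq0$ for
some $B\in V$. Then $a\neq c$, since $E_{bc}\in V^\bot$. The matrix $B\circ E_{bc}$ lies in
$\frz\oplus\frr$ and has entry $B_{ab}$ at $(a,c)$. Hence $a\prec c$. In particular, $\prec$ is
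transitive.

Next we prove that $a\approx b$ and $b\prec c$ imply $a\prec c$. We may assume that $a\neq b$. Say
$a\in J_i$ and $b\in J_j$. If $i\neq j$, the pair $\{i,j\}$ is not triangular, and by Claim
\ref{kindclaim} some $B\in V_{ij}$ has $B_{ab}\neq0$. The observation then applies.

If $i=j$, then $E_{ab}\in\frq_i$. For $c\in J_i$ we get $E_{ac}=E_{ab}E_{bc}\in\fru_i$. For
$c\in J_l$ with $l\neq i$, the pair $\{i,l\}$ is triangular or twin, because $b\prec c$. It is not
twin, since $a$ and $b$ would then be comparable. Hence
$E_{ac}=E_{ab}\circ E_{bc}\in V_{il}\subset\frr$.

It follows that $\approx$ is an equivalence relation, and that $\prec$ induces a total order on its
classes. It remains to list the basis vectors class by class, in that order.
\end{proof}

Since $V\subset\frr^\bot$, the matrices of $V$ are block upper-triangular for the subdivision into
$\approx$-classes. Thus $V=\frr\oplus V'$, where $V'$ is the block-diagonal part of $V$. The space
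$V'$ is a Jordan algebra. It is the sum of $\frz$, of the spaces $V_{ij}$ of the simple and
symplectic pairs, and of the spaces $U_d$ of the twin pairs.

Say that $i$ and $j$ are \emph{linked} if $i=j$ or if $\{i,j\}$ is not triangular. In that case,
every element of $J_i$ is equivalent under $\approx$ to some element of $J_j$. In the opposite
case, none is. So being linked is an equivalence relation, and $V'$ is the direct sum of subalgebras
indexed by its classes. Consider a class with $m$ elements. By Claims \ref{kindclaim} and
\ref{peirceclaim}, there are four possibilities.
\begin{enumerate}[(a)]
\item The class consists of all the indices $i$ with $\mu_i=1$. It gives one full block.
\item The class is a singleton $\{i\}$ with $\mu_i\geq2$. It gives $\K P_i$, which is a scalar group.
\item One has $m\geq2$ and all the pairs in the class are symplectic. Then the class gives one block
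of size $2m$. Fix an index $i$ in the class and a symplectic form on $F_i$. On each of the other
$F_j$, choose the symplectic form for which $V_{ij}$ is the self-adjoint part of $\frm_{ij}$. For
two such indices $j\neq l$, the products $V_{ij}\circ V_{il}$ span the self-adjoint part of
$\frm_{jl}$, which therefore equals $V_{jl}$. The block is symplectic.
\item One has $m\geq2$ and all the pairs in the class are twin. Then the class gives two blocks of
size $m$, formed respectively by the first and by the second elements of the sets $J_i$. By Claim
\ref{kindclaim}(ii), the subalgebra projects bijectively onto $\Mat_m(\K)$ in each block. It is thus
the graph of an automorphism of $(\Mat_m(\K),\circ)$. Such a map is an automorphism or an
anti-automorphism of the associative algebra $\Mat_m(\K)$ \cite{JR}. By the Skolem--Noether
theorem, a change of basis in the second block turns it into $X\mapsto X$ or $X\mapsto X^T$. This
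change of basis preserves $\frr$, and we obtain a twin group.
\end{enumerate}
Hence $V$ is similar to a standard space. The converse was established in Section \ref{intro}, so
the proof of Theorem \ref{equaltheo} is complete.

\end{document}
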